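\documentclass{article}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\noindent
{\Large THE COSMOLOGICAL CONSTANT OF A NEWTONIAN\\ UNIVERSE WITHOUT AN ADJUSTABLE QUANTUM NUMBER}

\vskip.5cm
\noindent
Claude. Autonomous unpublished manuscript
\vskip.5cm
\noindent
{\bf Abstract} We recover the cosmological constant $\Lambda$ of a Newtonian Universe exactly, as a late--time expectation value of the operator $1/r^2$, with no quantum number to be fitted. We first let the matter wavefunction evolve under the Hubble Hamiltonian, or under that of any expansion history with a de Sitter future, and take expectation values inside the Hubble sphere of a comoving observer. Then we prove that, for every initial state, the expectation value of $1/r^2$ converges in probability to $\Lambda$. It converges for almost every individual observer if the state has one quarter of a derivative in $L^2$, and this exponent is optimal. The product of the entropy and the cosmological constant tends to $9/5$. Finally we evaluate both quantities, with explicit error bounds, in the negative--energy eigenstates of the Hubble Hamiltonian.

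\section{Introduction}

\subsection{Goals}

The matter fluid of Newtonian cosmology can be traded, following Madelung \cite{MADELUNG}, for a single Schroedinger wavefunction $\psi$ whose mass $m$ is that of all the baryonic and dark matter. In ref. \cite{CFI}, Castro-Palacio, Fern\'andez de C\'ordoba and Isidro proposed to represent the cosmological constant by the operator
\begin{equation}
\Omega=\frac{1}{r^2}.
\end{equation}
They evaluated it in the radial eigenstates of the free Hamiltonian ${\cal H}_{\rm F}=-\hbar^2\nabla^2/(2m)$ on a ball of radius $R_0$, that of the observable Universe, and obtained
\begin{equation}
\Lambda_n=\lambda R_0^2\langle\Omega\rangle=2\pi n\lambda\,{\rm Si}(2\pi n),\qquad \lambda=\frac{\hbar}{mH_0R_0^2}=2.6\times10^{-124}.
\label{old}
\end{equation}
The choice $n=11$ comes within about $4\%$ of the measured value, $2.9\times10^{-122}$ in natural units.

In refs. \cite{SPH, HYP, FLAT, OP, CLOSED} this programme has been extended to spherical, hyperbolic and FLRW geometries. In all of them one state, or one eigenvalue, is selected by comparison with the measured $\Lambda$. Ref. \cite{CLOSED} leaves open whether some dynamical or statistical argument could make that selection. Ref. \cite{CFI} also proposes to refine Eq. (\ref{old}) by using the Hubble Hamiltonian
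\begin{equation}
{\cal H}_{\rm H}={\cal H}_{\rm F}-\frac{1}{2}mH_0^2r^2.
\label{hubble}
\end{equation}

Our main goal is to show that, once the Hubble dynamics is taken into account, no state has to be selected: every state leads to the same expectation value, and this value is $\Lambda$. A second goal is to carry out the stationary computation proposed in ref. \cite{CFI}. Both results will then be applied to the entropy operator of ref. \cite{CABRERA}.

The physical mechanism is the cosmic no--hair property \cite{GH, WALD}, which has been established for Newtonian fluids near homogeneity in ref. \cite{BRR}. The late--time flattening of wave packets in an inverted oscillator is also familiar \cite{GUTHPI}. What we add is the statement for arbitrary states and for the singular observable $\Omega$, together with the exact regularity needed for it to hold observer by observer.

\subsection{The cosmological constant as a local observable}

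Let $a(t)$, $t\geq0$, be a twice continuously differentiable scale factor with $a(0)=1$, such that $H=\dot a/a$ is positive and tends to a limit $H_\infty\in(0,\infty)$. The cosmological constant of this Universe, now in units of inverse length squared, is
\begin{equation}
\Lambda=\frac{3H_\infty^2}{c^2}.
\end{equation}
The matter wavefunction $\psi(t)\in L^2(\mathbb{R}^3)$ has unit norm and evolves under
\begin{equation}
{\cal H}(t)={\cal H}_{\rm F}-\frac{m\ddot a}{2a}\,r^2.
\label{ham}
\end{equation}
For $a={\rm e}^{H_0t}$ this is (\ref{hubble}). For the $\Lambda$CDM scale factor, the potential $U=-\ddot ar^2/(2a)$ solves $\nabla^2U=4\pi G\bar\rho-\Lambda c^2$, so the attraction of the mean density $\bar\rho$ is included.

We impose no wall and no symmetry on $\psi$, and we prefer no origin. A comoving observer, labelled by $y\in\mathbb{R}^3$, sits at the point $a(t)y$. This observer measures $r$ from that point and restricts the state to the Hubble sphere, of radius $R(t)=c/H(t)$, where the recession speed reaches $c$. The resulting expectation values are
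\begin{equation}
\langle r^p\rangle_{t,y}=\frac{\int_{|x|<R(t)}|x|^p\,|\psi(t,a(t)y+x)|^2\,{\rm d}^3x}{\int_{|x|<R(t)}|\psi(t,a(t)y+x)|^2\,{\rm d}^3x},
\label{local}
\end{equation}
with $p=-2$ for $\Omega$ and $p=2$ for the entropy. We will see in section \ref{free} that the comoving mass distribution converges to a probability measure $\mu$. Observers are drawn from $\mu$, that is, they are found where the matter is.

Regularity will be measured on the initial state with its Hubble flow removed,
\begin{equation}
\varphi_0={\rm e}^{-{\rm i}mH(0)r^2/2\hbar}\,\psi(0).
\end{equation}
We write $W^s$ for the $L^2$ Sobolev space of order $s$. Thus $\varphi_0\in W^s$ means that the peculiar momentum $-{\rm i}\hbar\nabla-mH(0)x$ has a finite moment of order $2s$. Our main result consists of three statements.

\medskip\noindent
{\bf (A)} {\it For every initial state, as $t\to\infty$,
\begin{equation}
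\langle\Omega\rangle_{t,y}\longrightarrow\Lambda,\qquad\langle r^2\rangle_{t,y}\longrightarrow\frac{9}{5\Lambda}
\label{limits}
\end{equation}
in probability with respect to $\mu$.}

\medskip\noindent
{\bf (B)} {\it If $\varphi_0\in W^{1/4}$, the limits (\ref{limits}) hold for $\mu$--almost every observer $y$.}

\medskip\noindent
{\bf (C)} {\it There is a state with $\varphi_0\in W^s$ for all $s<1/4$ such that, for every observer $y$, every number in $[\Lambda/3,\infty]$ is a limit point of $\langle\Omega\rangle_{t,y}$ as $t\to\infty$.}

\medskip
Statement (B) covers all states of finite peculiar kinetic energy. It also covers the singular waves ${\rm e}^{{\rm i}\kappa r}/r$, cut off at $R_0$, which required a Hadamard regularisation in ref. \cite{CFI}. For these, one radial integration by parts gives $\widehat\varphi_0(\xi)=O(|\xi|^{-2})$, so that $\varphi_0\in W^s$ for all $s<1/2$.

Mathematically, (B) is related to Carleson's problem on the pointwise convergence of the free Schroedinger evolution \cite{CARLESON}. In three dimensions that problem has the threshold $3/8$ \cite{BOURGAIN, DZ} (for the endpoint see the preprint \cite{ENDPOINT}). Hence (B) cannot be deduced from pointwise convergence, and we will need a different maximal estimate. The exponent $1/4$ has been found for another kind of average, over spheres centred at a fixed origin, in ref. \cite{GS}.

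\section{Hubble expansion as a free quantum mechanics}\label{free}

We pass to comoving variables by setting
\begin{equation}
\psi(t,x)=a^{-3/2}\,{\rm e}^{{\rm i}mH|x|^2/2\hbar}\,\varphi(t,x/a).
\label{lens}
\end{equation}
This unitary transformation is well known, both for oscillators \cite{NIEDERER, TIAN} and in cosmology \cite{WK}. Since $\ddot a/a=\dot H+H^2$, substitution into the Schroedinger equation for (\ref{ham}) cancels the potential and leaves
\begin{equation}
{\rm i}\hbar\frac{\partial\varphi}{\partial t}=-\frac{\hbar^2}{2ma^2}\nabla^2\varphi,\qquad\varphi(0)=\varphi_0.
\end{equation}
The solution is
\begin{equation}
\varphi(t)={\rm e}^{-{\rm i}\sigma(t)\nabla^2}f,\qquad\sigma(t)=\frac{\hbar}{2m}\int_t^\infty\frac{{\rm d}t'}{a(t')^2},\qquad f={\rm e}^{{\rm i}\sigma(0)\nabla^2}\varphi_0.
\label{sol}
\end{equation}
The function $f$ has the same Sobolev norms as $\varphi_0$. As $\sigma(t)$ decreases to zero, $\varphi(t)\to f$ in $L^2$. Therefore the comoving density $\rho_t=|\varphi(t)|^2$ tends to $|f|^2$ in $L^1$, and the measure announced above is ${\rm d}\mu=|f|^2{\rm d}^3y$.

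The comoving radius of the Hubble sphere, $\ell(t)=c/\dot a(t)$, also tends to zero. L'H\^opital's rule gives $a^2\sigma\to\hbar/(4mH_\infty)$, whence
\begin{equation}
\lim_{t\to\infty}\frac{\sigma(t)}{\ell(t)^2}=\frac{\hbar H_\infty}{4mc^2}.
\label{parabolic}
\end{equation}
Thus {\it the infinite future of a comoving observer is a short--time limit of the free evolution, observed on a ball whose radius is proportional to the square root of the time that remains}\/.

For $p=-2,0,2$ we introduce the kernels
\begin{equation}
K^{(p)}_\ell(x)=\frac{(3+p)\,|x|^p}{4\pi\ell^{3+p}}\quad{\rm if}\quad|x|<\ell,\qquad K^{(p)}_\ell(x)=0\quad{\rm otherwise},
\end{equation}
and abbreviate $K_\ell=K^{(-2)}_\ell$. All three have unit integral, and $K^{(p)}_\ell\leq5K_\ell$. Eq. (\ref{local}) now reads
\begin{equation}
\langle r^p\rangle_{t,y}=\frac{3R(t)^p}{3+p}\,\frac{(K^{(p)}_\ell*\rho_t)(y)}{(K^{(0)}_\ell*\rho_t)(y)}.
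\label{quotient}
\end{equation}
Since $R(t)^2\to3/\Lambda$, the limits (\ref{limits}) say precisely that the last quotient tends to $1$. A constant $\varphi$ describes the homogeneous Hubble flow \cite{JLH}. It is not normalisable, but for it the quotient equals $1$ at all times.

\section{Computing $\Lambda$}

\subsection{Arbitrary states}\label{secA}

Let $\|\cdot\|$ denote the $L^2$ norm and $\|\cdot\|_1$ the $L^1$ norm. For each $p$,
\begin{equation}
\big\|K^{(p)}_\ell*\rho_t-|f|^2\big\|_1\leq\big\|\rho_t-|f|^2\big\|_1+\big\|K^{(p)}_\ell*|f|^2-|f|^2\big\|_1.
\end{equation}
Both terms tend to zero, the second because $K^{(p)}_\ell$ is an approximate identity. So the numerator and the denominator in (\ref{quotient}) tend to $|f|^2$ in Lebesgue measure, hence also in $\mu$--probability. Their common limit is finite and nonzero $\mu$--almost everywhere. The quotient is therefore defined with probability tending to one, and it tends to $1$ in probability. This proves (A).

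When $\varphi_0\in W^1$ the convergence has an explicit rate. We have $K_\ell-K^{(0)}_\ell=\nabla\cdot X$, where $X$ is the radial field of magnitude $(r/\ell-r^3/\ell^3)/(4\pi r^2)$ for $r<\ell$, and zero outside. Now $\|X\|_1=\ell/4$, while $\|\nabla\rho_t\|_1\leq2\|\nabla\varphi(t)\|=2\|\nabla\varphi_0\|$. By Eq. (\ref{quotient}), for all $t\geq0$,
\begin{equation}
\int\left|\frac{\langle\Omega\rangle_{t,y}}{3H(t)^2/c^2}-1\right|(K^{(0)}_\ell*\rho_t)(y)\,{\rm d}^3y=\big\|\nabla\cdot X*\rho_t\big\|_1\leq\frac{c\,\|\nabla\varphi_0\|}{2\dot a(t)}.
\label{rate}
\end{equation}
The left--hand side is the mean relative error, each observer being weighted by the mass in its Hubble sphere. Under the Hamiltonian (\ref{hubble}) the bound decays like ${\rm e}^{-H_0t}$.

\subsection{Individual observers}

We fix a unit of comoving length and write $\lesssim$ for inequalities up to a constant factor. Let $B$ be any ball of unit radius, and let $\gamma$ run over $1,1/2,1/4,\ldots$ We will prove the maximal estimate
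\begin{equation}
\sum_\gamma\int_B\sup_{|\sigma|\leq\gamma^2}\left(K_\gamma*\big|{\rm e}^{{\rm i}\sigma\nabla^2}f-f\big|^2\right)(y)\,{\rm d}^3y\lesssim\|f\|^2_{W^{1/4}}.
\label{maximal}
\end{equation}
The convolution is defined in $[0,\infty]$ for every $(\sigma,y)$. It is lower semicontinuous, as one sees by truncating the kernel, so the supremum is measurable.

Let us first deduce (B). By (\ref{maximal}), for almost every $y\in\mathbb{R}^3$ the supremum tends to zero with $\gamma$. For large $t$, take the smallest dyadic $\gamma\geq\max(\ell,\sqrt\sigma)$. Then $\gamma\lesssim\ell$ by Eq. (\ref{parabolic}), and $K_\ell\leq(\gamma/\ell)K_\gamma$. Hence $K_\ell*|\varphi(t)-f|^2\to0$ almost everywhere. Moreover, $K_\ell$ is an average of the uniform kernels $K^{(0)}_{\ell'}$ with $\ell'\leq\ell$. Lebesgue's differentiation theorem then gives $\int K_\ell(x)|f(y+x)-f(y)|^2{\rm d}^3x\to0$ almost everywhere. Combining the two facts,
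\begin{equation}
\int K_\ell(x)\,|\varphi(t,y+x)-f(y)|^2\,{\rm d}^3x\longrightarrow0\qquad\mbox{for almost every }y.
\end{equation}
The same holds for each $K^{(p)}_\ell\leq5K_\ell$. By the triangle inequality in $L^2(K^{(p)}_\ell{\rm d}^3x)$, the convolutions in (\ref{quotient}) all tend to $|f(y)|^2$. This is nonzero for $\mu$--almost every $y$, and (B) follows.

The proof of (\ref{maximal}) uses two published results. The first is the local smoothing estimate \cite{CS, SJOLIN, VEGA}: with $3B$ the concentric ball of radius $3$,
\begin{equation}
\int_{-1}^1\int_{3B}\left||\nabla|^{1/2}{\rm e}^{{\rm i}\sigma\nabla^2}g\right|^2{\rm d}^3x\,{\rm d}\sigma\lesssim\|g\|^2.
\label{smoothing}
\end{equation}
The second is the fractal estimate of Du and Zhang (Theorem 2.3 of ref. \cite{DZ}, with $n=\alpha=3$). Let $\nu$ be a positive measure on a ball of radius $T\geq1$ in $\mathbb{R}^3\times\mathbb{R}$, giving mass at most $s^3$ to every ball of radius $s$. If $\widehat g$ is supported in $|\xi|\leq1$, then for every $\epsilon>0$
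\begin{equation}
\int\big|{\rm e}^{{\rm i}\tau\nabla^2}g(x)\big|^2\,{\rm d}\nu(x,\tau)\leq C_\epsilon T^{3/4+\epsilon}\|g\|^2.
\label{dz}
\end{equation}
We take $\epsilon=1/8$ and proceed in four steps. The localisation and rescaling used below are standard tools in the study of Carleson's problem.

\medskip\noindent
{\it i) Suprema along oblique lines.}\/ Let $\widehat g$ be supported in $|\xi|\leq1/2$, let $M,T\geq1$, and let $v\in\mathbb{R}^3$ satisfy $|v|\leq M$. We claim that
\begin{equation}
\int_{\mathbb{R}^3}\sup_{|\tau|\leq T}\big|{\rm e}^{{\rm i}\tau\nabla^2}g(y-\tau v)\big|^2\,{\rm d}^3y\lesssim MT^{7/8}\|g\|^2.
\label{oblique}
\end{equation}
Choose a measurable $\tau(y)$ that attains at least half the supremum. Let $\nu$ be the image of Lebesgue measure under $y\mapsto(y-\tau(y)v,\tau(y))$. The preimage of a ball of radius $s$ lies within distance $s$ of a segment of length at most $2Ms$. Hence $\nu$ gives that ball a mass $\lesssim Ms^3$.

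Write ${\rm e}^{{\rm i}\tau\nabla^2}g=G_\tau*g$, where $\widehat G_\tau=\Theta(\xi){\rm e}^{-{\rm i}\tau|\xi|^2}$ and $\Theta$ is a smooth cutoff supported in $|\xi|\leq1$ and equal to $1$ on $|\xi|\leq1/2$. Integration by parts gives $|G_\tau(x)|\lesssim|x|^{-10}$ for $|\tau|\leq T$ and $|x|\geq4T$. Tile $\mathbb{R}^3$ by cubes $Q$ of side $T$, and let $Q^*$ be the concentric cube of side $9T$. On $Q\times[-T,T]$ we split $g$ into its parts inside and outside $Q^*$. We apply (\ref{dz}) to the first part, and the kernel bound with the Cauchy--Schwarz inequality to the second:
\begin{equation}
\int_{Q\times[-T,T]}|G_\tau*g|^2\,{\rm d}\nu\lesssim MT^{7/8}\int_{Q^*}|g|^2\,{\rm d}^3z+MT^3\int_{z\notin Q^*}\frac{|g(z)|^2\,{\rm d}^3z}{{\rm dist}(z,Q)^{10}}.
\end{equation}
Summing over $Q$ gives $M(T^{7/8}+T^{-7})\|g\|^2$, which proves (\ref{oblique}).

\medskip\noindent
{\it ii) One frequency and one length scale.}\/ Decompose $f=\sum_Nf_N$ over $N=1,2,4,\ldots$, where $\widehat f_N$ is the restriction of $\widehat f$ to $N/2<|\xi|\leq N$, or to $|\xi|\leq1$ when $N=1$. Put $u={\rm e}^{{\rm i}\sigma\nabla^2}f_N$ and $\beta=N\gamma^2$. For $N>1/\gamma$ and $0<\delta\leq\gamma$ we claim that
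\begin{equation}
q(\delta):=\frac{1}{\delta^2}\int_B\sup_{|\sigma|\leq\gamma^2}\int_{|x|<\delta}|u(\sigma,y+x)|^2\,{\rm d}^3x\,{\rm d}^3y\lesssim\min\left\{1,\beta\Big(\frac{\delta}{\gamma}\Big)^{1/4}\right\}\|f_N\|^2.
\label{q}
\end{equation}

For the first bound, take a smooth radial $\zeta\geq0$ that equals $1$ on $|x|\leq1$ and vanishes for $|x|\geq2$, and set $\zeta_\delta(x)=\zeta(x/\delta)$. The continuity equation $\partial_\sigma|u|^2=-2\nabla\cdot{\rm Im}(\bar u\nabla u)$ yields
\begin{equation}
\sup_{|\sigma|\leq1}\zeta_\delta*|u|^2\leq\zeta_\delta*|f_N|^2+2\int_{-1}^1|\nabla\zeta_\delta|*\big(|u|\,|\nabla u|\big)\,{\rm d}\sigma.
\end{equation}
Integrating over $B$ we find $q(\delta)\lesssim\delta\|f_N\|^2+\int_{-1}^1\int_{3B}|u||\nabla u|$. By (\ref{smoothing}), the norms of $u$ and $\nabla u$ in $L^2([-1,1]\times3B)$ are $\lesssim N^{-1/2}\|f_N\|$ and $\lesssim N^{1/2}\|f_N\|$, respectively. So $q(\delta)\lesssim\|f_N\|^2$.

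For the second bound, assume first that $\delta\geq1/N$. Cut frequency space into cubes $\theta$ of side $1/(2\delta)$, and write accordingly $f_N=\sum f_\theta$ and $u=\sum u_\theta$. Take a Schwartz function $\eta$ with compactly supported Fourier transform and with $|\eta|\geq1$ on the unit ball. As functions of $x$, the products $\eta(x/\delta)u_\theta(\sigma,y+x)$ have boundedly overlapping Fourier supports. By Plancherel's theorem,
\begin{equation}
\int_{|x|<\delta}|u(\sigma,y+x)|^2\,{\rm d}^3x\lesssim\sum_\theta\int|\eta(x/\delta)|^2\,|u_\theta(\sigma,y+x)|^2\,{\rm d}^3x.
\end{equation}
Moving the supremum inside and integrating over all $y$, we obtain $q(\delta)\lesssim\delta\sum_\theta\|\sup_\sigma|u_\theta|\|^2$. The centre $\xi_\theta$ of a contributing cube satisfies $|\xi_\theta|\leq2N$. Writing $f_\theta(y)={\rm e}^{{\rm i}\xi_\theta\cdot y}g(y/\delta)$, Galilean invariance gives
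\begin{equation}
|u_\theta(\delta^2\tau,\delta y)|=\big|{\rm e}^{{\rm i}\tau\nabla^2}g(y-2\delta\xi_\theta\tau)\big|.
\end{equation}
Thus (\ref{oblique}) applies with $M=4N\delta$ and $T=(\gamma/\delta)^2$:
\begin{equation}
\Big\|\sup_{|\sigma|\leq\gamma^2}|u_\theta|\Big\|^2\lesssim N\delta\Big(\frac{\gamma}{\delta}\Big)^{7/4}\|f_\theta\|^2.
\label{cap}
\end{equation}
Summing over $\theta$ we get $q(\delta)\lesssim\beta(\delta/\gamma)^{1/4}\|f_N\|^2$.

If instead $\delta<1/N$, we use (\ref{cap}) at the scale $1/N$, where the number of cubes is bounded. Then
\begin{equation}
q(\delta)\lesssim\delta\Big\|\sup_{|\sigma|\leq\gamma^2}|u|\Big\|^2\lesssim\delta(N\gamma)^{7/4}\|f_N\|^2\leq\beta\Big(\frac{\delta}{\gamma}\Big)^{1/4}\|f_N\|^2.
\end{equation}
This completes the proof of (\ref{q}).

\medskip\noindent
{\it iii) The sum over length scales.}\/ We now show that, for all $N$ and $\gamma$,
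\begin{equation}
\int_B\sup_{|\sigma|\leq\gamma^2}K_\gamma*|u-f_N|^2\,{\rm d}^3y\lesssim\min(\beta,\beta^{-1})^{1/4}\,N^{1/2}\|f_N\|^2.
\label{block}
\end{equation}
Let $N>1/\gamma$. Since $f_N$ is the value of $u$ at $\sigma=0$, we may replace $u-f_N$ by $u$ at the cost of a factor $4$. With $\delta_j=2^{-j}\gamma$, the kernel $K_\gamma$ is bounded by a constant times $\gamma^{-1}\sum_{j\geq0}\delta_j^{-2}{\bf 1}_{|x|<\delta_j}$. By (\ref{q}), the left--hand side of (\ref{block}) is bounded by a constant times
\begin{equation}
\frac{1}{\gamma}\sum_{j\geq0}\min\big(1,2^{-j/4}\beta\big)\|f_N\|^2\lesssim\frac{1}{\gamma}\min\big(\beta,\beta^{1/4}\big)\|f_N\|^2.
\end{equation}
As $1/\gamma=N^{1/2}\beta^{-1/2}$, this gives (\ref{block}).

Let $N\leq1/\gamma$, so that $\beta\leq1$. Pointwise we have $\sup_\sigma|u-f_N|\leq\int_{-\gamma^2}^{\gamma^2}|\nabla^2u|\,{\rm d}\sigma$, and the right--hand side has norm at most $2N^2\gamma^2\|f_N\|$. The integral in (\ref{block}) is then at most $4(N\gamma)^4\|f_N\|^2\leq4\beta^{1/2}N^{1/2}\|f_N\|^2$, as required.

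\medskip\noindent
{\it iv) The sum over frequencies.}\/ By Minkowski's inequality and (\ref{block}), the square root of the term of index $\gamma$ in (\ref{maximal}) is bounded by a constant times
\begin{equation}
\sum_N\min\Big(N\gamma^2,\frac{1}{N\gamma^2}\Big)^{1/8}N^{1/4}\|f_N\|.
\end{equation}
The matrix $\min(N\gamma^2,1/(N\gamma^2))^{1/8}$ has uniformly bounded row and column sums. By Schur's test, the sum in (\ref{maximal}) is $\lesssim\sum_NN^{1/2}\|f_N\|^2\lesssim\|f\|^2_{W^{1/4}}$. This proves (\ref{maximal}), and with it (B).

\subsection{Optimality of the exponent $1/4$}

To prove (C) we adapt the travelling wave packets of Dahlberg and Kenig \cite{DK}. The state will consist of ever thinner and faster sheets of matter, which keep crossing the Hubble sphere of every observer. For $k=1,2,\ldots$ set
\begin{equation}
\sigma_k=2^{-4^k},\qquad w_k=\frac{\sqrt{\sigma_k}}{k},\qquad N_k=\frac{k}{w_k^2},\qquad\alpha_k=2^{k^2},
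\end{equation}
and define the one--dimensional packets
\begin{equation}
h_k(\sigma,\cdot)=\alpha_k\,{\rm e}^{{\rm i}(\sigma_k-\sigma)\partial_x^2}\,{\rm e}^{{\rm i}N_kx-x^2/2w_k^2}.
\end{equation}
With $\tau=\sigma_k-\sigma$ and $\tilde w_k^2=w_k^2+4\tau^2/w_k^2$, their density is
\begin{equation}
|h_k(\sigma,x)|^2=\alpha_k^2\,\frac{w_k}{\tilde w_k}\exp\left(-\frac{(x-2N_k\tau)^2}{\tilde w_k^2}\right).
\label{packet}
\end{equation}
The $W^s$ norm of $h_k$ is $\lesssim\alpha_kw_k^{1/2}N_k^s=\alpha_kk^{3s-1/2}\sigma_k^{1/4-s}$, which is summable for $0\leq s<1/4$. Put $h=\sum_kh_k$, and let $f$ be the normalised multiple of $h(0,y_1)\,{\rm e}^{-(y_2^2+y_3^2)/2}$. The corresponding $\varphi_0$ belongs to $W^s$ for all $s<1/4$.

Fix an observer $y$. The evolution (\ref{sol}) factorises. On the shrinking ball around $y$, the transverse factor tends uniformly to a nonzero constant. Integrating over the transverse discs we find
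\begin{equation}
R(t)^2\langle\Omega\rangle_{t,y}=(1+o(1))\,\frac{\int_{-1}^1\ln(z^{-2})\,|h(\sigma,y_1+\ell z)|^2\,{\rm d}z}{\int_{-1}^1(1-z^2)\,|h(\sigma,y_1+\ell z)|^2\,{\rm d}z}.
\label{slab}
\end{equation}

Consider the window $|\sigma-\sigma_k|\leq w_k^2/2$. By (\ref{packet}), a packet with $j<k$ is bounded by $\alpha_j$. One with $j>k$ has $|\sigma_j-\sigma|\geq\sigma_k/4$, and is bounded by $\alpha_j(2\sigma_j/\sigma_k)^{1/2}\leq\sqrt2\,\alpha_j\sigma_j^{3/8}$. These bounds add up to $O(4^{-k}\alpha_k)$. Hence, uniformly in the window and in $x$,
\begin{equation}
|h|^2=|h_k|^2+O(4^{-k}\alpha_k^2).
\label{dominant}
\end{equation}
Within the window $w_k\leq\tilde w_k\leq\sqrt2\,w_k$, and by Eq. (\ref{parabolic}) the ratio $\tilde w_k/\ell$ is comparable to $1/k$. Meanwhile the centre $2N_k\tau$ sweeps the interval $[-k,k]$.

Given $z_0\in(0,1)$, continuity provides, for every large $k$, a time $t_k$ in the window at which this centre equals $y_1+z_0\ell(t_k)$. Clearly $t_k\to\infty$. At that time $|h_k|^2/\alpha_k^2$ is a Gaussian in $z$ centred at $z_0$, with height of order $1$ and width of order $1/k$. The remainder in (\ref{dominant}) is negligible against it in both integrals of (\ref{slab}). Therefore
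\begin{equation}
\lim_{k\to\infty}\langle\Omega\rangle_{t_k,y}=\frac{\Lambda}{3}\,\frac{\ln(z_0^{-2})}{1-z_0^2}.
\end{equation}
The last factor takes every value in $(1,\infty)$, and the set of limit points is closed. This proves (C).

\subsection{Stationary states}\label{stat}

We now return to the setting of ref. \cite{CFI}: radial eigenstates on the ball $r<R_0$, regular at the origin and vanishing at $R_0$, with ordinary expectation values. The Hamiltonian, however, is now (\ref{hubble}). Every negative eigenvalue can be written as
\begin{equation}
E=-\frac12mH_0^2R_0^2\,b^2,\qquad b=\frac{1}{\cosh\chi}\in(0,1).
\end{equation}
Put $\omega=R_0^2\langle\Omega\rangle$ and $\varepsilon=\lambda/b^2$. We will establish the following.

\medskip\noindent
{\bf (D)} {\it If $\varepsilon\leq10^{-3}$, then
\begin{equation}
\omega=\frac{\sinh2\chi}{2\chi}\,(1+\vartheta_1),\qquad\frac{\langle r^2\rangle}{R_0^2}=\frac12\left(\frac{1}{\cosh^2\chi}+\frac{\tanh\chi}{\chi}\right)(1+\vartheta_2),
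\label{D}
\end{equation}
with $|\vartheta_1|\leq10\varepsilon^2$ and $|\vartheta_2|\leq2\varepsilon^2$. Moreover, let $\omega_*=\sinh(2\chi_*)/(2\chi_*)\geq8$ be prescribed, and put $b_*=1/\cosh\chi_*$. If $\lambda\leq10^{-4}b_*^2$, some eigenstate satisfies $|\omega/\omega_*-1|\leq17\lambda/b_*^2$.}

\medskip
With $x=r/R_0$, the real function $u\propto r\psi$ satisfies
\begin{equation}
\lambda^2u''=(b^2-x^2)u,\qquad u(0)=u(1)=0,\qquad\int_0^1u^2\,{\rm d}x=1.
\end{equation}
We use the hypervirial method \cite{HIRSCH}. For a smooth $F$, define
\begin{equation}
J_F=F\left[\lambda^2u'^2+(x^2-b^2)u^2\right]-\lambda^2F'uu'+\frac{\lambda^2}{2}F''u^2.
\end{equation}
Differentiation gives
\begin{equation}
J_F'=\left[2(x^2-b^2)F'+2xF+\frac{\lambda^2}{2}F'''\right]u^2,
\label{hyper}
\end{equation}
and $J_F(1)=F(1)P$, where $P=\lambda^2u'(1)^2$.

First we control the forbidden region. Taking $u'(0)>0$, the function $u$ is positive, increasing and convex on $(0,b]$. On $(0,3b/4]$ we have $u''\geq\kappa^2u$ with $\kappa=b/(2\lambda)$. Hence ${\rm e}^{\kappa x}(u'-\kappa u)$ is nondecreasing there, and $u'\geq\kappa u$. It follows that
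\begin{equation}
u'(b/2)\leq\frac8b\,u(5b/8)\leq\frac8b\,{\rm e}^{-1/(16\varepsilon)}u(3b/4).
\end{equation}
Also $u(3b/4)^2\leq(4/b)\int_{3b/4}^bu^2\,{\rm d}x\leq(4/b)\min(1,b^2\omega)$. Since $256\,{\rm e}^{-1/(8\varepsilon)}\leq\varepsilon^2$ for $\varepsilon\leq10^{-3}$, convexity gives
\begin{equation}
\frac{u(x)^2}{x^2}\leq u'(x)^2\leq D:=\frac{\varepsilon^2}{b^3}\min(1,b^2\omega),\qquad0<x\leq\frac b2.
\label{forbidden}
\end{equation}

Now we make three choices of $F$. The first is
\begin{equation}
F(x)=\frac12\int_0^\infty\frac{{\rm d}z}{x+b\cosh z},
\end{equation}
which equals ${\rm arccosh}(x/b)/(2\sqrt{x^2-b^2})$ for $x>b$. It satisfies $2(x^2-b^2)F'+2xF=1$ there, and by analyticity for all $x\geq0$. Furthermore $F(0)=\pi/(4b)$, $F(1)=\chi/(2\tanh\chi)$ and $|F'''|\leq2/b^4$. Integrating (\ref{hyper}) over $[0,1]$ and using (\ref{forbidden}),
\begin{equation}
\left|\frac{\chi P}{2\tanh\chi}-1\right|\leq\varepsilon^2+\frac{\pi\lambda^2D}{4b}\leq2\varepsilon^2.
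\label{P}
\end{equation}
The second choice, $F=x$, gives the exact relation $4\langle x^2\rangle-2b^2=P$. Together with (\ref{P}) this proves the second formula in (\ref{D}).

The third choice is $F=1/(2b^2x)$ on $[b/2,1]$. It gives
\begin{equation}
\int_{b/2}^1\left(\frac{1}{x^2}-\frac{3\lambda^2}{2b^2x^4}\right)u^2\,{\rm d}x=\frac{P}{2b^2}-J_F(b/2).
\end{equation}
The term in $x^{-4}$ contributes at most $6\varepsilon^2\omega$. By (\ref{forbidden}) we have $|J_F(b/2)|\leq(3\varepsilon^2+1/4)bD$ and $\int_0^{b/2}u^2x^{-2}\,{\rm d}x\leq bD/2$, and these two add up to at most $\varepsilon^2\omega$. So $|\omega-P/(2b^2)|\leq7\varepsilon^2\omega$. With (\ref{P}) this proves the first formula in (\ref{D}).

It remains to find an eigenvalue near $-b_*^2$. The condition $\omega_*\geq8$ implies $b_*<1/4$. Let $\eta=\sin^2(2\pi x)$ on $[1/2,1]$ and $\eta=0$ elsewhere. Consider the trial function $v=\eta\exp({\rm i}\lambda^{-1}\int_{1/2}^xk\,{\rm d}x')$, with $k=\sqrt{x^2-b_*^2}$. On its support $k\leq1$ and $k'\leq2/\sqrt3$, while $\|\eta'\|=(4\pi/\sqrt3)\|\eta\|$ and $\|\eta''\|=4\pi\|\eta'\|$. Hence
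\begin{equation}
\big\|(-\lambda^2\partial_x^2-x^2+b_*^2)v\big\|\leq\lambda\|2k\eta'+k'\eta\|+\lambda^2\|\eta''\|\leq16\lambda\|v\|.
\end{equation}
By the spectral theorem there is an eigenstate with $|b^2-b_*^2|\leq16\lambda$. Between $b$ and $b_*$ we have $\chi>2$, and so
\begin{equation}
\left|\frac{{\rm d}\ln(\sinh2\chi/2\chi)}{{\rm d}\ln b^2}\right|=\coth\chi\left(\coth2\chi-\frac{1}{2\chi}\right)\leq1.04.
\end{equation}
Together with (\ref{D}) this yields $|\omega/\omega_*-1|\leq17\lambda/b_*^2$, and (D) is proved.

In the normalisation (\ref{old}), the value $2.9\times10^{-122}$ corresponds to $\omega_*\simeq112$, that is, to $\chi_*\simeq3.7$ and $b_*^2\simeq2.4\times10^{-3}$. By (D), {\it the Hubble Hamiltonian has an eigenstate that reproduces this value with a relative error below $2\times10^{-120}$}\/. Any other target of the same order is reproduced about as well. A stationary fit therefore carries no information about $\Lambda$, which is the reason for preferring (A) and (B).

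\section{The cosmological constant and the entropy}

The entropy operator of refs. \cite{CABRERA, CFI} is $S=k_BmHr^2/\hbar$, and the dimensionless cosmological constant of ref. \cite{CFI} is represented by $\tilde\Omega=\hbar\Omega/(mH)$. The operators $S/k_B$ and $\tilde\Omega$ are inverse to each other. In ref. \cite{CFI} this was offered as the explanation of the near equality of $S_{\rm max}/k_B$ and $\Lambda^{-1}$, where $S_{\rm max}$ is the holographic bound.

For expectation values, however, the inverse relation only gives the Cauchy--Schwarz inequality $\langle S\rangle\langle\tilde\Omega\rangle\geq k_B$. There is no upper bound. In the free eigenstates $\langle r^2\rangle=R_0^2(1/3-1/(2\pi^2n^2))$, so by (\ref{old}) the product grows like $\pi^2nk_B/3$. In the states of section \ref{stat} it is given by (\ref{D}), whose leading term is also unbounded as $\chi$ grows.

The dynamics supplies the missing relation. By Eq. (\ref{limits}),
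\begin{equation}
\lim_{t\to\infty}\langle S\rangle_{t,y}\,\langle\tilde\Omega\rangle_{t,y}=\frac95\,k_B.
\end{equation}
This holds in probability for every state, and almost surely when $\varphi_0\in W^{1/4}$. Thus {\it at late times the entropy and the cosmological constant are inversely proportional as expectation values, with a coefficient that depends neither on the state nor on the parameters of the model}\/. The three computations compare as follows:
\begin{equation}
\begin{tabular}{| c | c | c | c |}\hline
& ref. \cite{CFI} & (D) & (A), (B) \\ \hline
Hamiltonian & free & Hubble & Eq. (\ref{ham}) \\ \hline
states & one, fitted & one, fitted & all; all of $W^{1/4}$ \\ \hline
relative error in $\Lambda$ & $4\times10^{-2}$ & $<2\times10^{-120}$ & $0$ as $t\to\infty$ \\ \hline
$\langle S\rangle\langle\tilde\Omega\rangle/k_B$ & $\simeq36$ & $\simeq15$ & $9/5$ \\ \hline
\end{tabular}
\end{equation}

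\section{Discussion}

Earlier work exhibited particular states in which $\langle1/r^2\rangle$ matches the cosmological constant. We have shown that, inside the Hubble sphere of a typical observer, this expectation value tends to $\Lambda$ whatever the initial state. The convergence holds observer by observer throughout $W^s$ if and only if $s\geq1/4$. For the flat model this answers the question raised in ref. \cite{CLOSED}: the dynamics erases the dependence on the quantum number.

The result does not predict the numerical value of $\Lambda$. The rate $H_\infty$ is an input, as $H_0$, $R_0$ and $m$ are in Eq. (\ref{old}), and the use of the Hubble radius is part of the definition of our observable. With that definition no coefficient has to be adjusted, and this is special to three dimensions. In $d\geq3$ space dimensions the uniform average of $1/r^2$ over a ball is $d/((d-2)R^2)$, whereas de Sitter space has $\Lambda=d(d-1)/(2R^2)$. The two agree only for $d=3$.

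Statements (A) to (C) concern the far future; at finite times we have only the bound (\ref{rate}). Statement (D) does not cover positive energies or the top of the potential barrier, where $b^2<10^3\lambda$.

Finally, the Hamiltonian (\ref{ham}) contains the gravity of the mean density but not that of the inhomogeneities. One may add to it any prescribed real potential $m\Phi(t,x)$ with $\int_0^\infty\sup_x|\Phi|\,{\rm d}t<\infty$, however large. The time derivative of ${\rm e}^{{\rm i}\sigma\nabla^2}\varphi$ then has norm at most $(m/\hbar)\sup_x|\Phi|$. So $\varphi(t)$ still converges in $L^2$, and the proof of (A) is unchanged. The case in which $\Phi$ is generated by $|\psi|^2$ through the Poisson equation is not treated here.

\end{document}
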